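\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title[A monotone free boundary solution from one barrier]{A non-planar monotone solution of the free boundary Allen--Cahn problem from one explicit barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamburov proved that the free boundary problem associated with the energy $\int|\nabla u|^2+\one_{\{|u|<1\}}$ has a monotone solution in $\R^9$ whose free boundary consists of two non-planar smooth graphs. We give a short proof of this theorem that does not use the Bombieri--De Giorgi--Giusti graph, or any other exact minimal surface as an approximate interface. Symmetry forces the solution to be non-negative in a known region, and there a subsolution may have a crease of the wrong sign. With this freedom a single explicit barrier suffices.
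\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

We are concerned with functions $u:\R^n\to[-1,1]$ that satisfy
\begin{equation}\label{FBP}
\Delta u=0\quad\text{in }\{|u|<1\},\qquad |\nabla u|=1\quad\text{on }\del\{|u|<1\}.
\end{equation}
The free boundary has two parts, $F^\pm(u)=\del\{u=\pm1\}$, and \eqref{FBP} is the Euler--Lagrange equation of
\[
I(u,\Omega)=\int_\Omega\E(u),\qquad \E(u)=|\nabla u|^2+\one_{\{|u|<1\}}.
\]
This is the Allen--Cahn energy with an indicator function as potential.

De Giorgi \cite{DG} conjectured that bounded monotone solutions of the Allen--Cahn equation are one-dimensional when $n\le8$. Savin proved this for solutions with limits $\pm1$ in the monotone direction \cite{S1}, and his method also covers monotone minimizers of $I$ \cite{S2}. In $\R^9$, del Pino, Kowalczyk and Wei \cite{PKW} constructed a counterexample near the minimal graph of Bombieri, De Giorgi and Giusti (BdGG) \cite{BdGG}. The corresponding result for \eqref{FBP} is due to Kamburov \cite[Theorem 1.1]{K}, and it is the theorem we reprove.

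\begin{theorem}\label{main}
There is a classical solution $u:\R^9\to[-1,1]$ of \eqref{FBP}, non-decreasing in $x_9$, such that $F^-(u)$ and $F^+(u)$ are the graphs of smooth non-affine functions $g^-<g^+$ defined on all of $\R^8$. Moreover, $\del_{x_9}u>0$ between the two graphs, and $u$ minimizes $I$ under compactly supported perturbations.
\end{theorem}

Kamburov traps the solution between two barriers that converge to each other at infinity along the BdGG graph. This requires the fine asymptotics of that graph from \cite{PKW}, estimates for derivatives of its curvature, two kinds of supersolutions of its Jacobi operator, and an ansatz of degree five. Liu, Wang and Wei \cite{LWW} later obtained monotone solutions of \eqref{FBP} in $\R^9$ by another route. They perform a Lyapunov--Schmidt reduction near the minimal leaves asymptotic to the Simons cone, deduce the existence of a minimizer in $\R^8$, and lift it by the method of Jerison and Monneau \cite{JM}. The same scheme was recently used for an anisotropic equation in \cite{LWWW}.

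The proof below needs none of these ingredients. Its barrier is given by elementary formulas. Apart from textbook facts, we quote only the regularity of monotone minimizers of the one-phase problem (Theorem \ref{DSJ}), which \cite{K} quotes as well. The construction in \cite{K} also locates the solution near the BdGG graph. That information is not part of the theorem, and our argument does not give it.

\section{Outline of strategy.}

Write the points of $\R^9$ as $X=(x',t)$, with $x'=(x,y)\in\R^4\times\R^4$ and $t=x_9$. Set
\[
r=|x'|,\qquad \rho=\sqrt{1+r^2},\qquad p=|x|^2-|y|^2,\qquad Q=\{p<0,\ t>0\},
\]
\[
\pi(x,y,t)=(y,x,t),\qquad \sigma(x,y,t)=(y,x,-t).
\]
\emph{Invariant} will mean invariant under the action of $O(4)\times O(4)$ on $(x,y)$.

We look for a solution with $u\circ\sigma=-u$. For such a solution a lower barrier $V$ automatically gives the upper barrier $-V\circ\sigma$. The zero set of $V$ should be the graph of a supersolution of the minimal surface equation. In \cite{BdGG} crude barriers are enough, because an odd solution of that equation vanishes on the Simons cone $\{p=0\}$, and so each side of the cone can be treated separately. A transition layer has no such Dirichlet condition, and the barriers for the two sides cannot simply be joined: they meet at a corner of the wrong sign.

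Our observation is that this corner is harmless. A reflection argument shows that
\[
u\ge0\quad\text{in }Q
\]
before any barrier is used. Thus $V$ cannot touch $u$ from below in $Q$ at a negative level, and the comparison principle survives an arbitrary crease of $V$ along $\{V=0\}\cap Q$. We smooth out the corner and translate the graph upward until all its points of bad mean curvature lie in $Q$. The crease then absorbs the bad curvature.

Section \ref{secGraph} constructs the graph, Section \ref{secSub} thickens it into $V$, and Section \ref{secSol} produces $u$.

Several ideas are borrowed. The growth $pr$, and the concave reparametrization of the height, come from \cite{BdGG}. Designing a graph through its horizontal slices follows Mooney and Yang \cite{MY} (see also \cite{M}). The use of a polynomial in the signed distance, and the reduction of regularity to the one-phase results of \cite{DS,DSJ}, are taken from \cite{K}. Section \ref{secSol} uses sliding \cite{BN}, polarization \cite{BS}, and the calibration by vertical translates of \cite{AAC}, in a one-sided form as in \cite{DPP}. We have not found the use of $Q$ described above in the literature.

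The letters $c,C$ denote positive constants that do not depend on the point, and $a\asymp b$ means $cb\le a\le Cb$.

\section{The graph $\Gamma$ and its geometry.}\label{secGraph}

For a smooth entire graph $\Gamma=\{t=f(x')\}$, let $\nu$ be the upward unit normal and $d$ the signed distance, positive above $\Gamma$. Let $\kappa_1,\dots,\kappa_8$ be the eigenvalues of $D\nu$, and $H_j=\sum_i\kappa_i^j$. With this convention, $H_1>0$ means that $f$ is a strict supersolution of the minimal surface equation.

\begin{prop}\label{graph}
There are a smooth entire graph $\Gamma=\{t=f(x')\}$, smooth functions $\omega>0$ and $\chi\ge0$ on $\R^9$, and constants $\gamma,\delta>0$ with the following properties.
\begin{enumerate}
\item[(a)] $\delta f\ge pr$, and $f(x')\to-\infty$ as $p(x')\to-\infty$.
\item[(b)] The function $d$ is smooth in a tubular neighbourhood of $\Gamma$ of fixed width, and there
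\[
\rho^{-4}\le\omega\le C\rho^{-2},\qquad|\nabla\omega|+|D^2\omega|\le C\omega,\qquad \chi+|\nabla\chi|+|D^2\chi|\le C.
\]
\item[(c)] On $\Gamma$ we have $\nu\cdot e_9\ge c\rho^{-2}$, $|\kappa_i|\le C\rho^{-1}$, and
\[
\rho^{-1}|H_1|+|H_2-6\rho^{-2}|+|H_3|+|\nu\cdot\nabla\rho^{-2}|\le C\omega.
\]
\item[(d)] $H_1\ge(4\gamma-2\chi)\omega$ on $\Gamma$, and $\chi=0$ on $\Gamma\setminus Q$.
\end{enumerate}
\end{prop}

In words, the curvatures of $\Gamma$ are close to those of the Simons cone, and outside $Q$ its mean curvature dominates the error $\omega$.

\subsection{The model graph.}
Fix a smooth non-decreasing function $\ell$ and a smooth bounded function $\beta$ on $\R$ such that
\[
\ell(\lambda)=\begin{cases}-\frac12,&\lambda\le-3,\\ 100(\lambda+2)^{1/6},&\lambda\ge-1,\end{cases}
\qquad\qquad \beta(\lambda)=\frac1{\sqrt[3]{\lambda+2}}\quad\text{for }\lambda\notin(-3,-1).
\]
Given $K,\delta>0$, to be chosen later, let $\lambda=\lambda(t)$ solve
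\[
\dot\lambda=\delta e^{-K\beta(\lambda)},\qquad\lambda(0)=0.
\]
This is an increasing diffeomorphism of $\R$, and $\ddot\lambda=-K\beta'(\lambda)\dot\lambda^2$. Define
\begin{equation}\label{model}
m=\sqrt\rho+\ell(\lambda),\qquad P(r,\lambda)=\frac{\lambda}{m^2},\qquad\Phi=P(r,\lambda(t))-p,\qquad\Gamma_0=\{\Phi=0\},
\end{equation}
and
\[
\tau=\sqrt{1+\lambda^2},\qquad\omega=\tau\rho^{-5}+\tau^{-2}\rho^{-2}.
\]
Until $K$ and $\delta$ are fixed, all constants are independent of them.

We have $m\ge\frac12\sqrt\rho$ and $2\lambda\ell'\le m/3$, so
\[
P_\lambda=m^{-2}(1-2\lambda\ell'/m)\ge\tfrac23m^{-2}.
\]
Also $P\to\pm\infty$ as $\lambda\to\pm\infty$. Hence $\Gamma_0$ is the graph of a smooth invariant function $f_0$ on $\R^8$. On $\Gamma_0$ the quantities $t$, $\lambda$ and $p$ have the same sign, and $|\lambda|=|p|m^2\le C\rho^2(\rho+\tau^{1/3})$. It follows that
\begin{equation}\label{range}
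\tau\le C\rho^3,\qquad m^2\asymp\rho.
\end{equation}

Let $k=-r\,\del_r\log m^{-2}$ be the rate of decay of $P$ in $r$. Then
\begin{equation}\label{k}
k=\frac{r^2}{\rho^2}\,\frac{\sqrt\rho}{m}\in[0,2],\qquad rk_r=\frac k2\,(1-k+3\rho^{-2}),
\end{equation}
and $rP_r=-kP$, $r^2P_{rr}=(k^2+k-rk_r)P$. We also have $|\ell'|+\tau|\ell''|\le C\tau^{-5/6}$ and $|\lambda\ell'|\le Cm$. Therefore, wherever \eqref{range} holds,
\begin{equation}\label{Pbounds}
P_\lambda\asymp\rho^{-1},\qquad|P_{\lambda\lambda}|\le C\tau^{-5/6}\rho^{-3/2},\qquad|P_{\lambda r}|\le Cr\rho^{-3},\qquad |P_{rr}|+\frac{|P_r|}r\le C|P|\rho^{-2}.
\end{equation}

\subsection{The mean curvature of the model graph.}

\begin{lemma}\label{mean}
One can choose $K$, $\delta$ and $R_0$ so that on $\Gamma_0$:
\begin{enumerate}
\item[(i)] $H_1>0$ where $p\ge0$ and $r>0$;
\item[(ii)] $H_1\ge c\omega$ where $\lambda\notin(-3,-1)$ and $\rho\ge R_0$;
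\item[(iii)] $H_1\ge-C\omega$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a formula for $H_1$.} We have $|\nabla\Phi|^3H_1=\M$, where
\[
\M=|\nabla\Phi|^2\Delta\Phi-D^2\Phi(\nabla\Phi,\nabla\Phi).
\]
Use a prime for differential operators in $x'$, and let $\M'$ be the same expression formed in $x'$ alone. For $r>0$ put $\theta=x'/r$, $q=p/r^2\in[-1,1]$, and $J(x,y)=(x,-y)$. On $\Gamma_0$ we have $P=r^2q$, and so
\[
\nabla'\Phi=-rn,\quad n=kq\,\theta+2J\theta,\qquad D'^2\Phi=q(k^2+2k-rk_r)\,\theta\otimes\theta-kq\,\mathrm{Id}-2J.
\]
Since $\theta\cdot J\theta=q$,
\[
|n|^2=4+k(k+4)q^2\in[4,16],\qquad n\cdot\theta=(k+2)q,\qquad n\cdot Jn=q(k^2q^2+4k+4).
\]
In particular $|n|^2-(n\cdot\theta)^2=4(1-q^2)$. Thus $\M'=P\Lambda$, where
\begin{align}
\Lambda&=4(1-q^2)(k^2+2k-rk_r)-7k|n|^2+2(k^2q^2+4k+4)\notag\\
&=4(1-k)(2-k)-4(1-q^2)rk_r-q^2k(7k^2+30k+8)\notag\\
&=2(1-k)(4-3k)-6(1-q^2)k\rho^{-2}-q^2k(7k^2+32k+6).\label{Lambda}
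\end{align}
The last line uses \eqref{k}. Including the $t$-derivatives gives
\[
\M=\M'+|\nabla'\Phi|^2\Phi_{tt}+\Phi_t^2\Delta'\Phi-2\Phi_t\Phi_{tr}\Phi_r.
\]
Here $\Delta'\Phi=P_{rr}+7P_r/r$ and $\Phi_r=-(k+2)P/r$. By \eqref{Pbounds},
\begin{equation}\label{M}
\M=P\Lambda+\dot\lambda^2\Big[r^2|n|^2\big(P_{\lambda\lambda}-K\beta'P_\lambda\big)+O(|\lambda|\rho^{-5})\Big].
\end{equation}

\emph{Step 2: the sign of $P\Lambda$.} Suppose $\lambda\ge0$. Then $k\le\sqrt\rho/m\le1$ and $1-k\ge\ell/m$, so \eqref{Lambda} gives
\[
m\Lambda\ge2\ell-6-45q^2\sqrt\rho.
\]
Since $m^2\ge r$, we have $0\le q\le\min(1,\lambda r^{-3})$. Hence $q^2\sqrt\rho\le1+q^{1/6}\sqrt r\le1+\lambda^{1/6}$, and so $m\Lambda\ge\ell$. This proves
\begin{equation}\label{plus}
P\Lambda\ge c\lambda\tau^{1/6}\rho^{-3/2}\qquad\text{for }\lambda\ge0.
\end{equation}
Suppose $\lambda\le-3$. Then $k=1+\frac12\rho^{-1/2}+O(\rho^{-1})$, and $\Lambda\le2(1-k)(4-3k)\le-c\rho^{-1/2}$ for large $\rho$. Hence
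\begin{equation}\label{minus}
P\Lambda\ge c|\lambda|\rho^{-3/2}\qquad\text{for }\lambda\le-3\text{ and large }\rho.
\end{equation}
For $-3\le\lambda\le0$ we only need $P\Lambda=O(\rho^{-1})$.

\emph{Step 3: the choice of $K$ and $\delta$.} Let $\lambda\notin(-3,-1)$, so that $-\beta'\ge c\tau^{-4/3}$. We claim that
\[
r^2|P_{\lambda\lambda}|\le C\big(r^2\rho^{-1}\tau^{-4/3}+\lambda_+\tau^{1/6}\rho^{-3/2}\big).
\]
For $\lambda\le-3$ the left side vanishes. For $\lambda\ge-1$ use \eqref{Pbounds}. If $\tau\le2\rho$, the first term suffices. If $\tau>2\rho$, then $\lambda\ge\tau/2$ and $r^2\le\lambda\tau$, and the second term suffices.

Now fix $K$ so large that \eqref{M} implies
\[
\M\ge P\Lambda+\dot\lambda^2\Big[r^2\rho^{-1}\tau^{-4/3}-C\lambda_+\tau^{1/6}\rho^{-3/2}-C|\lambda|\rho^{-5}\Big].
\]
Then fix $\delta$ so small that, for $\lambda\ge0$, the negative terms are absorbed by half of \eqref{plus}. From now on constants may depend on $K$ and $\delta$, and $\dot\lambda\asymp1$. We obtain
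\begin{equation}\label{Mlower}
\M\ge c\big(|\lambda|\rho^{-3/2}+r^2\rho^{-1}\tau^{-4/3}\big)
\end{equation}
for $\lambda\ge0$, which gives (i). For large $\rho$, \eqref{Mlower} also holds when $\lambda\le-3$, by \eqref{minus}, and when $-1\le\lambda\le0$, where the term $r^2\rho^{-1}\tau^{-4/3}$ dominates all others.

Since $|\nabla'\Phi|\asymp r$ and $\Phi_t\asymp\rho^{-1}$, we have $|\nabla\Phi|\asymp\rho$. Dividing \eqref{Mlower} by $\rho^3$ gives (ii). For $-3\le\lambda\le-1$, \eqref{M} gives $|H_1|\le C\rho^{-2}\le C\omega$. As $\Gamma_0\cap\{\rho\le R_0\}$ is compact, (iii) follows.
\end{proof}

\subsection{Proof of Proposition \ref{graph}.}

\emph{Step 1: (c), and the assertions of (b) on $d$ and $\omega$, for $\Gamma_0$.}
The functions $\rho,\tau\ge1$ have bounded first and second derivatives. So $|\nabla\omega|+|D^2\omega|\le C\omega$, and \eqref{range} holds within any fixed distance of $\Gamma_0$. Considering the cases $\tau\ge\rho$ and $\tau\le\rho$, we find there
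\[
\max\{\rho^{-2},(\rho\tau)^{-1}\}\le\rho^2\omega\le C.
\]
Regard $P$ as a function on $\R^9$. By \eqref{range} and \eqref{Pbounds}, $|P_{tt}|\le C(\rho\tau)^{-1}$, and hence
\begin{equation}\label{Psmall}
\rho^{-2}|P|+\rho^{-1}|\nabla P|+|D^2P|\le C\big(\tau\rho^{-3}+\rho^{-2}+(\rho\tau)^{-1}\big)\le C\rho^2\omega.
\end{equation}
In particular $D^2\Phi$ is bounded within distance $1$ of $\Gamma_0$, while $|\nabla\Phi|\asymp\rho$ on $\Gamma_0$. Thus $|\kappa_i|\le C/\rho$, and by Taylor's formula $\Gamma_0$ is touched at every point, from both sides, by balls of a fixed radius. This gives the tubular neighbourhood. Next,
\[
\nu\cdot e_9=\frac{\Phi_t}{|\nabla\Phi|}\asymp\rho^{-2},\qquad|\nu\cdot\nabla\rho^{-2}|=\frac{2(k+2)|P|}{\rho^4|\nabla\Phi|}\le C\omega.
\]

By compactness it suffices to estimate the $H_j$ for $r\ge1$. The shape operator of $\Gamma_0$ is $\Pi D^2\Phi\,\Pi/|\nabla\Phi|$, where $\Pi$ is the projection onto $\nabla\Phi^\perp$. By \eqref{Psmall} it differs by $O(\rho\omega)$ from the same matrix formed with $-p$ in place of $\Phi$. The latter is the shape operator of a level set of $-p$, whose principal curvatures are $1/r$ and $-1/r$ (three times each), $q/r$, and $0$. Since $|q|=|P|/r^2\le C\rho^2\omega$ and $\omega\ge\rho^{-4}$,
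\[
H_j=\big(3+3(-1)^j\big)\rho^{-j}+O(\rho^{2-j}\omega),\qquad j=1,2,3.
\]
This proves (c).

\emph{Step 2: the point $r=0$.}
Choose $\zeta\in C_c^\infty(\R^8)$ with $\zeta\ge0$ and $\zeta=1-r^2$ near $0$. Let $\Gamma_1$ be the graph of $f_0+\eta\zeta$, and view its mean curvature as a smooth function of $(x',\eta)$. Since $\nabla f_0(0)=0$, we have $\del_\eta H_1=-\Delta\zeta(0)=16$ at $(0,0)$. So $\del_\eta H_1>0$ near that point. By Lemma \ref{mean}(i) and compactness, we can fix $\eta>0$ so small that
\[
H_1>0\quad\text{on }\Gamma_1\cap\{p\ge0\}.
\]
Only a compact part of the graph has changed. Hence Step 1 and Lemma \ref{mean}(ii),(iii) remain valid for $\Gamma_1$, with new constants. As $\zeta\ge0$, it is still true on $\Gamma_1$ that $\lambda<0$ implies $p<0$.

\emph{Step 3: the function $\chi$.}
By Step 2 and Lemma \ref{mean}(ii), for small $\gamma>0$ the set $\Gamma_1\cap\{H_1\le4\gamma\omega\}$ lies in the union of the slab $\{-3\le\lambda\le-1\}$ and a compact set $Z\subset\{p<0\}$. Take non-negative cutoffs $\chi_1\in C_c^\infty((-4,0))$ and $\chi_2\in C_c^\infty(\R^9\cap\{p<0\})$, equal to $1$ on $[-3,-1]$ and on $Z$ respectively. Put
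\[
\chi=C_1\big(\chi_1(\lambda)+\chi_2\big).
\]
By Lemma \ref{mean}(iii), $H_1\ge(4\gamma-2\chi)\omega$ on $\Gamma_1$ if $C_1$ is large. The function $\chi$ has bounded derivatives, it vanishes on $\Gamma_1\cap\{p\ge0\}$, and $t$ is bounded on its support.

\emph{Step 4: translation.}
On $\Gamma_0$ we have $\lambda=pm^2$. If $p<0$ this gives $\lambda\le p/4$, so $f_0\to-\infty$ as $p\to-\infty$. Moreover $m^2\ge r$ when $\lambda\ge0$, and $m^2\le r$ when $\lambda\le-3$ and $r\ge1$. In the remaining cases $pr-\lambda$ is clearly bounded above. Hence $pr\le\lambda+C$ on $\Gamma_0$.

Since $\dot\lambda>\delta$ for $\lambda\le-3$ and $\dot\lambda<\delta$ for $\lambda\ge-1$, we also have $\lambda(t)\le\delta t+C$. Therefore $\delta(f_0+\eta\zeta)\ge pr-C$. Now translate $\Gamma_1$, $\omega$ and $\chi$ upward by the same large amount, and call the new graph $\Gamma$. Then $\delta f\ge pr$ and $\chi$ is supported in $\{t>0\}$, so (a) and (d) hold. \qed

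\section{Construction of the subsolution.}\label{secSub}

We now build the barrier $V$, together with symmetric boundary data $\phi$ lying above it.

\begin{prop}\label{barrier}
There are locally Lipschitz functions $V\le\phi$ from $\R^9$ to $[-1,1]$, and smooth functions $a_-<a_0<a_+$ on $\R^8$, such that:
\begin{enumerate}
\item[(i)] $V=-1$ for $t\le a_-$, $V=0$ for $t=a_0$, and $V=1$ for $t\ge a_+$. In each of the closed layers $\{a_-\le t\le a_0\}$ and $\{a_0\le t\le a_+\}$, $V$ is smooth, with $\del_tV>0$ and $\Delta V>0$.
\item[(ii)] From inside the layers, $|\nabla V|>1$ on $\{t=a_-\}$ and $|\nabla V|<1$ on $\{t=a_+\}$.
\item[(iii)] The two one-sided gradients of $V$ agree on $\{t=a_0\}\setminus Q$.
\item[(iv)] $a_+(0,y)\to-\infty$ as $|y|\to\infty$.
\item[(v)] $\phi$ is invariant and non-decreasing in $t$, $\phi\circ\sigma=-\phi$, and $\phi\ge\phi\circ\pi$ in $\{p\le0\}$.
\end{enumerate}
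\end{prop}

\subsection{The ansatz.}
Let $\eps>0$ be small; no constant below depends on it. In the tube $\{|d|\le2\eps\}$ around $\Gamma$, set
\begin{equation}\label{ansatz}
v=\psi(d)-\gamma\omega d^2+\chi\omega\,(d^2-2\eps|d|),\qquad\text{where}\quad\psi(z)=z+\rho^{-2}(z^3-3\eps^2z).
\end{equation}
The cubic term cancels the effect of $H_2$, and the term $-\gamma\omega d^2$ gives the free boundary inequalities. The last term compensates for the bad mean curvature, at the price of a crease along $\Gamma\cap Q$.

\begin{lemma}\label{vlemma}
If $\eps$ is small, then $\Delta v>0$ and $\del_tv>0$ in each closed half of the tube. Moreover $|\nabla v|<1$ on $\{v=\eps\}$ and $|\nabla v|>1$ on $\{v=-\eps\}$.
\end{lemma}

\begin{proof}
We use Proposition \ref{graph} throughout. Write $X=Y+d\,\nu(Y)$ with $Y\in\Gamma$, so that $\nabla d(X)=\nu(Y)$. Since $|D^2\rho^{-2}|\le C\rho^{-4}\le C\omega$, the bound $\nabla d\cdot\nabla\rho^{-2}=O(\omega)$ extends from $\Gamma$ to the tube. Hence each of $\rho^{-2}$, $\omega$ and $\chi\omega$ changes by $O(\eps\omega)$ between $Y$ and $X$. The formula for the Laplacian of the distance \cite[\S14.6]{GT} gives
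\begin{align*}
\Delta d=\sum_i\frac{\kappa_i}{1+d\kappa_i}&=H_1-dH_2+d^2H_3+O(\eps^3\rho^{-4})\\
&=H_1(Y)-6d\rho^{-2}+O(\eps\omega).
\end{align*}
In particular $\rho^{-2}\Delta d=O(\omega)$.

On each half of the tube, $v-d$ is a sum of three terms $b\,h(d)$, with $b\in\{\rho^{-2},\omega,\chi\omega\}$ and $h,h'=O(\eps)$. For each of them,
\[
\Delta\big(b\,h(d)\big)=bh''+h'\,(b\Delta d+2\nabla b\cdot\nabla d)+h\Delta b=bh''+O(\eps\omega).
\]
Adding up and using Proposition \ref{graph}(d),
\[
\Delta v=H_1(Y)-2\gamma\omega+2\chi\omega+O(\eps\omega)\ge2\gamma\omega-C\eps\omega>0.
\]

Next, $\nabla v=N\nabla d+E$, where
\begin{align*}
N&=1+3\rho^{-2}(d^2-\eps^2)-2\gamma\omega d+2\chi\omega\,(d-\eps\sgn d),\\
E&=(d^3-3\eps^2d)\nabla\rho^{-2}+O(\eps^2\omega).
\end{align*}
The quantities $E\cdot e_9$, $E\cdot\nabla d$ and $|E|^2$ are all $O(\eps^2\omega)$, and $N=1+O(\eps)$. Thus $\del_tv\ge c\rho^{-2}-C\eps^2\omega>0$.

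Where $v=\pm\eps$ we have $d=\pm\eps+O(\eps^2\rho^{-2})$. So $N=1\mp2\gamma\eps\omega+O(\eps^2\omega)$ there, and
\[
|\nabla v|^2=1\mp4\gamma\eps\omega+O(\eps^2\omega).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{barrier}.}
Extend $v$ by $2\eps\sgn d$ outside the tube. Let $[s]=\max(-1,\min(s,1))$, and define
\[
V(X)=\big[\eps^{-1}v(\eps X)\big].
\]
Each vertical line meets the tube in a compact interval. On this interval $v=d+O(\eps^2)$ increases strictly from below $-\eps$ to above $\eps$. So Lemma \ref{vlemma} and the implicit function theorem give (i) and (ii). Property (iii) holds because $\chi=0$ on $\Gamma\setminus Q$ and $Q$ is a cone. Property (iv) follows from Proposition \ref{graph}(a), since $\{v=\eps\}$ lies within $2\eps$ of $\Gamma$.

Let $A^\pm=\{\pm(\delta t-pr)\ge0\}$ and $d_0=\dist(\cdot,A^-)-\dist(\cdot,A^+)$. Define
\[
\phi(X)=\big[\eps^{-1}\psi(d_0)(\eps X)\big].
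\]
Since $\delta f\ge pr$, we have $d\le d_0$. The polynomial $\psi$ is odd and increasing. By \eqref{ansatz}, $v\le\psi(d)$ in the tube, and $\psi(d)>\eps$ above the tube. Hence $V\le\phi$.

It remains to check (v), and it is enough to do so for $d_0$. Only the last inequality is not immediate. Distances to the invariant sets $A^\pm$ can be computed in the variables $(|x|,|y|,t)$. The map that arranges the first two variables in increasing order is $1$-Lipschitz and sends $A^+$ into itself. If $p(X)\le0$, it sends $\pi X$ to $X$, so $\dist(X,A^+)\le\dist(\pi X,A^+)$. Arranging them in decreasing order gives $\dist(\pi X,A^-)\le\dist(X,A^-)$. Thus $d_0(X)\ge d_0(\pi X)$. \qed

\section{The solution. Existence and regularity.}\label{secSol}

We will use the identity
\begin{equation}\label{lattice}
\E(\min(w_1,w_2))+\E(\max(w_1,w_2))=\E(w_1)+\E(w_2)\quad\text{a.e.},
\end{equation}
and the weak lower semicontinuity of $I$ in $H^1$. The latter holds by Fatou's lemma, since $\one_{(-1,1)}$ is lower semicontinuous.

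\subsection{Existence of a symmetric local minimizer.}
Let $\Omega=B_R\times(-T,T)$, where $B_R\subset\R^8$. As $\phi\ge V$ and $\phi\circ\sigma=-\phi$, we may take $T$ so large that $\phi=\pm1$ on $B_R\times\{\pm t\ge T\}$. Let
\[
\mathcal A=\{w\in\phi+H^1_0(\Omega):|w|\le1\},
\]
and extend the elements of $\mathcal A$ by $\phi$ to $B_R\times\R$.

\begin{lemma}\label{local}
There is a minimizer $u$ of $I(\cdot,\Omega)$ in $\mathcal A$ that is non-decreasing in $t$ and satisfies $u\circ\sigma=-u$, and $u\ge0$ in $Q\cap\Omega$.
\end{lemma}

\begin{proof}
For $\eta>0$, the functional $I_\eta(w)=I(w,\Omega)-\eta\int_\Omega tw$ attains its minimum on $\mathcal A$. Let $u_1,u_2$ be minimizers, let $h>0$, and put
\[
\Theta(x',t)=\big(u_1(x',t)-u_2(x',t+h)\big)_+.
\]
This function vanishes for $t\le-T$ and for $t\ge T-h$. It has zero lateral trace, because $\phi$ is monotone. So $\tilde u_1=u_1-\Theta$ and $\tilde u_2=u_2+\Theta(x',t-h)$ belong to $\mathcal A$. By \eqref{lattice} and the translation invariance of $\E$,
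\[
I_\eta(\tilde u_1)+I_\eta(\tilde u_2)=I_\eta(u_1)+I_\eta(u_2)-\eta h\int\Theta.
\]
Hence $\Theta=0$ for every $h>0$. Taking $u_1=u_2$ shows that minimizers are non-decreasing in $t$. Letting $h\to0$ shows that the minimizer is unique; call it $u$. By uniqueness, $u$ is invariant and $u\circ\sigma=-u$.

Let $u^*=\max(u,u\circ\pi)$ in $\{p<0\}$ and $u^*=\min(u,u\circ\pi)$ in $\{p>0\}$. By invariance, $u$ and $u\circ\pi$ have the same trace on $\{p=0\}$, so $u^*\in H^1(\Omega)$. By Proposition \ref{barrier}(v), $u^*\in\mathcal A$. Passing from $u$ to $u^*$ either keeps or exchanges the values at $X$ and $\pi X$, and the same is true of the energy densities. Thus $I_\eta(u^*)=I_\eta(u)$, and so $u^*=u$. In $Q\cap\Omega$ we conclude that
\[
u(x,y,t)\ge u(y,x,t)\ge u(y,x,-t)=-u(x,y,t).
\]
Finally let $\eta\to0$. The minimizers are bounded in $H^1$, and any weak limit minimizes $I$ in $\mathcal A$ and has the stated properties.
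\end{proof}

\subsection{Comparison with the barrier.}
The next argument requires no regularity of $u$.

\begin{lemma}\label{compare}
The minimizer of Lemma \ref{local} satisfies $u\ge V$ in $\Omega$.
\end{lemma}

\begin{proof}
For $z\in[-1,1]$, let $\xi(x',z)\in\R^9$ be the value of $\nabla V$ at the unique point of $\{x'\}\times[a_-,a_+]$ where $V=z$. For $z=0$ take the gradient from the upper layer. Then $\xi$ is smooth up to the boundary on each of the sets $\{-1<z<0\}$ and $\{0<z<1\}$. Differentiating $\nabla V=\xi(x',V)$ gives
\[
\Delta V=\dv\xi+\xi\cdot\del_z\xi,
\]
where the divergence is taken in $X$ with $z$ fixed. Define
\[
\Xi(x',z)=\int_0^z\xi(x',s)\,ds,\qquad G(x',z)=(1-|\xi|^2)\one_{\{|z|<1\}}-2\dv\Xi.
\]
Let $w\in H^1(\Omega)$ with $|w|\le1$. The chain rule, applied to the positive and negative parts of $w$, and the fact that $\nabla w=0$ a.e.\ on $\{|w|=1\}$, give
\begin{equation}\label{calib}
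\E(w)=|\nabla w-\xi(x',w)|^2\one_{\{|w|<1\}}+G(x',w)+2\dv\big(\Xi(x',w)\big)\quad\text{a.e.}
\end{equation}
For $w=V$ the first term on the right vanishes a.e.

On $(-1,0)$ and $(0,1)$ we have $\del_zG=-2\Delta V<0$. By Proposition \ref{barrier}(ii), $G(x',\cdot)$ jumps downward at $z=-1$ and at $z=1$. So it is strictly decreasing on $[-1,0)$ and on $[0,1]$. By Proposition \ref{barrier}(iii), it is strictly decreasing on all of $[-1,1]$ unless $(x',a_0(x'))\in Q$. In that exceptional case, $V(x',t)\ge0$ implies $(x',t)\in Q$, and hence $u(x',t)\ge0$. Therefore, in all cases,
\begin{equation}\label{Gstrict}
G(x',u)>G(x',V)\quad\text{a.e. on }\{u<V\}.
\end{equation}

Since $V\le\phi$, we have $\max(u,V)\in\mathcal A$, and $\min(u,V)$ has the same trace as $V$. Using minimality, then \eqref{lattice}, then \eqref{calib} and the divergence theorem, we get
\begin{align*}
0&\ge I(u,\Omega)-I(\max(u,V),\Omega)=I(\min(u,V),\Omega)-I(V,\Omega)\\
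&\ge\int_{\{u<V\}}\big(G(x',u)-G(x',V)\big).
\end{align*}
By \eqref{Gstrict}, the set $\{u<V\}$ has measure zero.
\end{proof}

\subsection{Construction of a global minimizer.}

\begin{prop}\label{global}
There is a continuous function $u:\R^9\to[-1,1]$ in $H^1_{\rm loc}$ that minimizes $I$ under compactly supported perturbations, is non-decreasing in $t$, and satisfies $u\circ\sigma=-u$ and $u\ge V$. It is harmonic in $\{|u|<1\}$.
\end{prop}

\begin{proof}
The argument is standard (cf.\ \cite{AC}). Let $u_j$ be the minimizers of Lemma \ref{local} in cylinders that exhaust $\R^9$. Given a ball $\B\subset\R^9$, choose a Lipschitz function $w_0$ with values in $[-1,1]$, equal to $-1$ on $\B$ and to $1$ outside a larger ball. Comparing $u_j$ with $\min(u_j,w_0)$ gives $I(u_j,\B)\le I(w_0,\R^9)$ for large $j$. So a subsequence converges to some $u$, weakly in $H^1_{\rm loc}$, strongly in $L^2_{\rm loc}$, and a.e. The limit is monotone and odd under $\sigma$, and $u\ge V$ by Lemma \ref{compare}.

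Let $w\in H^1_{\rm loc}$ satisfy $|w|\le1$ and $w=u$ outside $\B$. Let $0\le\zeta\le1$ be a cutoff equal to $1$ on $\B$. The competitor $w_j=\zeta w+(1-\zeta)u_j$ has gradient $\zeta\nabla w+(1-\zeta)\nabla u_j+(u-u_j)\nabla\zeta$. By convexity and the minimality of $u_j$,
\[
\int\zeta\,\E(u_j)\le\int\zeta\,\E(w)+|\{0<\zeta<1\}|+o(1).
\]
Letting $j\to\infty$ gives $I(u,\B)\le I(w,\B)+|\{0<\zeta<1\}|$. The last term can be made arbitrarily small, so $u$ is a minimizer.

Let $h$ be the harmonic function in a ball $\B_s$ of radius $s$ with the same trace as $u$. Then $|h|\le1$, and minimality gives
\[
\int_{\B_s}|\nabla(u-h)|^2=\int_{\B_s}\big(|\nabla u|^2-|\nabla h|^2\big)\le|\B_s|.
\]
Let $\mu(s)^2$ be the mean of $|\nabla u|^2$ over $\B_s$. Since $|\nabla h|^2$ is subharmonic, $\mu(s/2)\le\mu(s)+2^{9/2}$. Hence $\mu(s)=O(\log\frac1s)$ as $s\to0$, locally uniformly in the centre. By Morrey's lemma \cite[Theorem 7.19]{GT}, $u$ is continuous. Small perturbations supported in the open set $\{|u|<1\}$ do not change the potential term, so $u$ is harmonic there.
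\end{proof}

\subsection{Regularity of the global minimizer.}
We use the following theorem about the one-phase energy $I_0(U)=\int|\nabla U|^2+\one_{\{U>0\}}$.

\begin{theorem}[De Silva--Jerison {\cite[Theorem 1.1]{DSJ}}]\label{DSJ}
Let $U\ge0$ minimize $I_0$, for its own boundary values, in a cylinder $B\times(t_1,t_0)$, where $B$ is a ball. Suppose that $U$ is non-decreasing in the last variable, vanishes near the bottom of the cylinder, and is positive near the top. Then the free boundary of $U$ is the graph of a smooth function over $B$.
\end{theorem}

Where the free boundary of a minimizer is smooth, $U$ is smooth up to it and $|\nabla U|=1$ holds classically; see \cite{AC} and \cite[\S2.1]{DSJ}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be given by Proposition \ref{global}. Since $V\le u\le-V\circ\sigma$, we have $u=\pm1$ for $\pm t$ large, locally uniformly in $x'$.

Fix $x_0'\in\R^8$ and choose $t_0$ with $u(x_0',t_0)=0$. By continuity, there is a ball $B$ centred at $x_0'$ such that $|u|<\frac12$ near $\overline B\times\{t_0\}$. Choose $t_1<t_0$ so that $u=-1$ near $\overline B\times\{t_1\}$. By monotonicity, $u<\frac12$ in the cylinder $B\times(t_1,t_0)$. If $W$ has the same boundary values as $1+u$ in this cylinder, then
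\[
I_0(1+u)=I(u)\le I\big(\min(W_+,2)-1\big)\le I_0(W).
\]
So Theorem \ref{DSJ} applies to $1+u$. Since $x_0'$ was arbitrary, $F^-(u)$ is the graph of a smooth function $g^-$ on $\R^8$, and $|\nabla u|=1$ on it.

By oddness, the same is true of $F^+(u)$, with $g^+(x,y)=-g^-(y,x)$. As $u$ is continuous and monotone, $g^-<g^+$ and $\{|u|<1\}=\{g^-<t<g^+\}$. In this connected set $\del_tu$ is harmonic, non-negative and not identically zero, so it is positive.

Finally, $u\ge V$ gives $g^-<g^+\le a_+$. By Proposition \ref{barrier}(iv), both $g^-(0,y)$ and $g^+(0,y)$ tend to $-\infty$ as $|y|\to\infty$. No affine function of $y\in\R^4$ has this property, so neither graph is a hyperplane.
\end{proof}

\end{document}
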